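# Exact speed limit for synthesizing dispersion relations in a modulated tilted optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilted lattice modulated at several frequencies can imitate a prescribed dispersion relation, but a direct Fourier synthesis needs rapidly growing amplitudes as the accuracy improves. We solve the synthesis problem at bounded amplitude in the resonant two-ladder model. Every piecewise smooth dispersion relation with bounded group velocity can be produced with nearest-neighbor couplings. We determine exactly the least driving time per unit of simulated time, over all modulations in time and space. For interladder modulations, the distribution of group velocities must be majorized by an arcsine law, a condition strictly stronger than the light-cone bound. It follows from a new local inequality for driven lattices. We evaluate the optimum for the Dirac and Bogoliubov relations and extend the result to any dimension.

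## I. Introduction

Once the dispersion relation of a particle is known, so is the motion of its wave packets. A lattice with a programmable dispersion relation can therefore stand in for many systems, from relativistic particles to the excitations of a superfluid.

Garreau and Zehnlé [1] proposed such a device, based on a Wannier–Stark lattice. Each Fourier coefficient of the desired relation is supplied by one modulation frequency, which induces hopping over a definite distance. The required amplitude is that coefficient divided by an overlap integral. The overlaps fall quickly with distance, so their one-dimensional Dirac and roton examples stop at the third harmonic. Which relations are accessible at a given amplitude is left open.

Other schemes have since been proposed. Bastidas *et al.* [2] shape the dispersion of an Ising chain by quantum signal processing. References [3,4] compile lattice evolutions with site-resolved operations, and Ref. [5] designs tight-binding couplings in momentum-space lattices by optimal control. Polynomials in several signals can now be implemented with optimal query counts, using auxiliary registers and a normalization factor [6]. To our knowledge, no earlier work finds the least time needed for a general dispersion relation when the coupling strength is bounded. The usual lower bounds rest on the instantaneous velocity or current [7,8], and we show that they are not tight for the modulations used in Ref. [1].

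Here we obtain that least time exactly, in the long-time limit. Section II states the result and the inequality behind it. Section III treats the one-dimensional examples of Ref. [1], and Sec. IV covers higher dimensions. The proofs are in the appendices.

## II. The speed limit in one-dimensional Wannier–Stark lattices

We use the resonant two-ladder model of Ref. [1], with $\hbar$ and the lattice step equal to one. Each well $x\in\mathbb Z$ holds two states $|x,g\rangle$ and $|x,e\rangle$. We call each frequency component $\alpha$ of the modulation a *tone*. In the rotating frame, at time $s$,

$$H(s)=H_{\rm loc}(s)+\sum_\alpha H_\alpha(s),$$

where an interladder tone of range $r\neq0$ and an intraladder tone of range $r>0$ give, respectively,

$$H_\alpha=\sum_x A_\alpha(x,s)\,m_r^{ge}\,|x+r,e\rangle\langle x,g|+{\rm h.c.},$$

$$H_\alpha=\sum_{x}\sum_{\ell=g,e} A_\alpha(x,s)\,m_r^{\ell}\,|x+r,\ell\rangle\langle x,\ell|+{\rm h.c.}\tag{1}$$

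The $m$'s are the overlap integrals. The available tones form any finite list that includes an interladder tone with $|r|=1$ and nonzero overlap.

The complex amplitudes are piecewise continuous in time. They may carry a spatial envelope of any period, as the two-dimensional modulations of Ref. [1] do with period two. They obey

$$\sum_\alpha a_\alpha(s)\le A,\qquad a_\alpha(s)=\max_x|A_\alpha(x,s)|.\tag{2}$$

The on-site term $H_{\rm loc}$ is periodic in $x$ and otherwise unrestricted. Our protocols need only an on-site $g$–$e$ coupling no stronger than the hopping.

The target is a traceless $2\times2$ Bloch Hamiltonian $H_\star(k)$ with bands $\pm\omega(k)$. We assume that it is locally smoothly diagonalizable on an open set $\Omega$ of full measure, and that $\omega'$ is bounded on $\Omega$. Kinks and band touchings are allowed.

A protocol of duration $T$, with evolution operator $U$, imitates $W=e^{-itH_\star}$ with an error $\varepsilon$ defined by

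$$\varepsilon^2=\text{average over }x\text{ of }\sum_\ell\big\|(U-W)|x,\ell\rangle\big\|^2 .$$

The *time ratio* $\Theta$ is the infimum of $\limsup T/t$ over families of protocols with $\varepsilon\to0$ as $t\to\infty$. The target can be followed in real time if $\Theta<1$ and cannot if $\Theta>1$. The threshold amplitude is $A\Theta$.

The answer involves two kinds of functions of a filling $p\in[0,1]$. The first is the largest current that the target carries at that filling,

$$\mathcal J(p)=\sup_{|E|=2\pi p}\int_E|\omega'(k)|\,\frac{dk}{2\pi}.\tag{3}$$

The second is the *capacity* of a tone. For interladder and intraladder tones it is, respectively,

$$\mathcal C_\alpha(p)=\frac2\pi|r|\,|m_r^{ge}|\sin\frac{\pi p}2,$$

$$\mathcal C_\alpha(p)=\frac{2r}\pi\max_{\substack{\nu+\nu'=p\\ \nu,\nu'\ge0}}\Big(|m_r^g|\sin\pi\nu+|m_r^e|\sin\pi\nu'\Big).\tag{4}$$

Each capacity is concave, nondecreasing and zero at $p=0$.

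**Theorem 1.** *For every target,*

$$\Theta=\frac1A\min\Big\{\sum_\alpha\theta_\alpha:\ \theta_\alpha\ge0,\ \ \sum_\alpha\theta_\alpha\,\mathcal C_\alpha(p)\ge\mathcal J(p)\ \text{ for all }p\in[0,1]\Big\}.\tag{5}$$

*In particular, with interladder tones only and $v_0=A\max_r|r\,m_r^{ge}|$,*

$$\Theta=\frac{\pi}{2v_0}\,\sup_{0<p\le1}\frac{\mathcal J(p)}{\sin(\pi p/2)} .\tag{6}$$

Thus $\Theta\le1$ in Eq. (6) exactly when the speeds $|\omega'(k)|$ are weakly majorized by $v_0|\sin k|$, whose distribution is the arcsine law. One interladder tone, together with the on-site coupling, does essentially all the work. A tone of longer range helps only if its product $|r\,m_r^{ge}|$ is larger.

Majorization is familiar in Hamiltonian simulation [9], where it compares the spectra of two operators. Equation (6) is not of that kind. The velocity operator of the best uniform interladder tone has only the eigenvalues $\pm v_0$. It yields $\Theta\ge\sup|\omega'|/v_0$, which is just the limit $p\to0$ of Eq. (6). The remaining conditions express that a large velocity cannot be *sustained* at finite filling.

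To see why, evolve $M$ orthonormal states, collected as the columns of an isometry $\Psi(s)$. For a projector $Q$, let

$$\Phi(Q)=\operatorname{tr}\arcsin\sqrt{\Psi^\dagger Q\Psi}.\tag{7}$$

This is a sum of principal angles. It is nondecreasing in $Q$, and $\Phi(Q)+\Phi(Q^\perp)=M\pi/2$. A state lying entirely in the range of $Q$ contributes $\pi/2$.

**Lemma 1.** *Let $P$ be a projector in a finite-dimensional space. Suppose that $PH(s)P^\perp=\sum_\beta K_\beta$, with $K_\beta=\mathcal B_\beta K_\beta\mathcal A_\beta$ and $\|K_\beta\|\le J_\beta$. Here $\mathcal A_\beta\le P^\perp$ and $\mathcal B_\beta\le P$ are projectors of the same rank $D_\beta$. Then $\Phi(P)$ is Lipschitz in time and, almost everywhere,*

$$\Big|\frac{d\Phi(P)}{ds}\Big|\le\sum_\beta J_\beta D_\beta\sin\frac{\Delta_\beta}{D_\beta},\qquad \Delta_\beta=\Phi(P+\mathcal A_\beta)-\Phi(P-\mathcal B_\beta)\in[0,\pi D_\beta].\tag{8}$$

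For a simple chain, let $u_n$ be the value of $\Phi$ for the half-line to the right of bond $n$. Then Eq. (8) reads

$$|\dot u_n|\le|J_n|\sin(u_{n-1}-u_{n+1}),$$

whatever the potentials and the other bonds do. The left side measures a current, and the argument of the sine measures a density. Summing over cuts makes the arguments telescope, and this gives the lower bound in Theorem 1 (Appendix B).

The proof of Lemma 1 builds on the triangle inequality for sums of principal angles [10]. Static relatives are the Deift–Simon bound on the density of states [11] and Yung's bound on perfect state transfer [12]. Equation (8) requires neither a static Hamiltonian nor translation invariance.

The bound is attained as follows (Appendix C). Each tone has a simple static band structure whose function (3) equals its capacity. We let these bands run, and occasionally permute them in a momentum-dependent way so as to obtain the right mean velocity. A final correction removes the residual phase. The permutations and the correction take a vanishing fraction of the time.

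## III. Applications

### A. Dirac cone

For $\omega=c|k|$ one has $\mathcal J(p)=cp$. Concavity gives $\mathcal C_\alpha(p)\ge p\,\mathcal C_\alpha(1)$, so only the condition at $p=1$ matters in Eq. (5). Hence $\Theta=c/c_{\max}$, with

$$c_{\max}=\frac{2A}{\pi}\max_r\Big\{|r\,m_r^{ge}|,\ r\big(|m_r^g|+|m_r^e|\big)\Big\}.\tag{9}$$

Any slower cone can be produced in real time at fixed amplitude and to arbitrary accuracy. No modulation produces a faster one. With interladder tones only, $c_{\max}=2v_0/\pi$, although the light cone would allow $v_0$.

### B. Superfluid dispersion relations

Here, as in Ref. [1], we use interladder tones only. If $\omega$ is even, and increasing and convex on $[0,\pi]$, the largest speeds lie near the zone edge. Equation (6) becomes

$$\Theta=\frac1{v_0}\sup_{0\le k<\pi}\frac{\omega(\pi)-\omega(k)}{2\cos(k/2)}.\tag{10}$$

For the Bogoliubov relation $\omega=c|k|\sqrt{1+b^2k^2}$, set $y=\pi^2b^2$. Then

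$$\Theta=\frac{\omega(\pi)}{2v_0}\quad\text{if and only if}\quad y\le\frac{\pi-2}{4-\pi}.\tag{11}$$

Indeed, the first equality says that the supremum in Eq. (10) is reached at $k=0$. The limit $k\to\pi$ then requires $\omega'(\pi)\le\omega(\pi)/2$. This is $(1+2y)/(1+y)\le\pi/2$, which is the stated condition.

Conversely, under this condition the weighted arithmetic–geometric mean inequality gives, for $0\le u\le1$,

$$\frac{\omega(\pi u)}{\omega(\pi)}\ge u^{(1+2y)/(1+y)}\ge u^{\pi/2}\ge1-\cos\frac{\pi u}2 .$$

The last step holds because both sides equal one at $u=1$, and $u\,\partial_u\ln[1-\cos(\pi u/2)]=(\pi u/2)\cot(\pi u/4)\ge\pi/2$. This proves Eq. (11).

The Landau relation of Ref. [1] rises from zero to a maxon of energy $\omega_m$, falls to a roton of energy $\omega_r$, and rises again. Equation (6) gives its exact ratio. The condition at $p=1$ alone shows that real-time synthesis requires

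$$\omega(\pi)+2(\omega_m-\omega_r)\le2v_0 .$$

The depth of the roton therefore counts twice against the available amplitude.

### C. Modulations without an envelope

The lower bound applies in particular to spatially uniform modulations. The construction of Appendix C, run without an envelope, reaches the ratio

$$\Theta_{\rm unif}\le\frac{\pi}{2v_0}\sup|\omega'|.\tag{12}$$

This is the rate associated with ordinary quantum signal processing, in which each shift costs one $\pi$ pulse. With interladder tones only, it is optimal for the Dirac cone and within a factor $\pi/2$ of the optimum for every target. In the range of Eq. (11), the optimal protocol is faster than the right side of Eq. (12) by the factor $(1+2y)/(1+y)$.

## IV. Dispersion relations in higher dimensions

Now let $x\in\mathbb Z^d$. Each tone acts along one axis $\mu$, and all tones share the budget (2). Every axis has a nearest-neighbor interladder tone with nonzero overlap. Define $\mathcal J_\mu(p)$ as in Eq. (3), using $|\partial_\mu\omega|$ and the normalized measure on the Brillouin zone. We assume that $\nabla\omega$ is bounded on $\Omega$.

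**Theorem 2.** *In any dimension, $\Theta=\sum_\mu\Theta_\mu$, where $\Theta_\mu$ is the right side of Eq. (5) for $\mathcal J_\mu$ and the tones along axis $\mu$. Without envelopes, the ratio $\frac\pi2\sum_\mu\sup|\partial_\mu\omega|/v_\mu$ is achievable, where $v_\mu$ is the value of $v_0$ for that axis.*

Two ladders suffice in every dimension, and the dispersion relation need not be separable. The eigenvectors of $H_\star$ do not enter the answer. A band with nonzero Chern number thus costs the same as a trivial band with the same energies.

As an example, take the isotropic cone $H_\star=c(k_x\sigma_x+k_y\sigma_y)$ on the square zone, with interladder tones only. Then

$$\Theta=\rho\,c\Big(\frac1{v_x}+\frac1{v_y}\Big),\qquad\rho=\frac\pi4\Big[\sqrt2-1+\ln(1+\sqrt2)\Big]\simeq1.018 .\tag{13}$$

To derive this, note that $|\partial_x\omega|=c|\cos\varphi|$, with $\varphi$ the polar angle. Direct integration gives $\mathcal J_x(1)=2\rho c/\pi$. Let $h(p)=\mathcal J_x'(p)/[c\cos(\pi p/2)]$.

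For $p\le\frac12$, we have $\mathcal J_x'=c\cos(\arctan2p)$ and $\arctan 2p\ge\pi p/2$, so $h\le1<\rho$.

For $u=1-p\le\frac12$, we have $\mathcal J_x'=2cu/\sqrt{1+4u^2}$, and

$$u\,\partial_u\ln h=\frac1{1+4u^2}-\frac{\pi u}2\cot\frac{\pi u}2\le(1-2u^2)-\Big(1-\frac{\pi^2u^2}8\Big)<0 .$$

So $h$ increases with $p$ on $[\frac12,1]$. The function $\mathcal J_x(p)-(2\rho c/\pi)\sin(\pi p/2)$ therefore first decreases and then increases, and it vanishes at both ends. The supremum in Eq. (6) is reached at $p=1$, which gives Eq. (13).

## V. Conclusion

We have found a necessary and sufficient condition for synthesizing a dispersion relation in a modulated tilted lattice at bounded amplitude, in any dimension. It removes the need for long-range overlaps, and it gives the least time with its exact constant. The underlying inequality (8) applies to any driven system of noninteracting particles.

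The results are theorems about the resonant model (1), so they do not account for leakage out of the two ladders. They are asymptotic in $t$, and we have not optimized the overhead. The error is a mean-square one. The optimal protocols generally use envelopes of long period, and the exact optimum for uniform modulations remains open in general.

## Appendix A: The local inequality

**Normal form.** Apply the two-subspace decomposition [13] to the range of $P$ ("right") and the range of $\Psi$ ("occupied"). The space splits into blocks of dimension two and one.

A two-dimensional block has a right vector $y_i$ and a left vector $z_i$. Its occupied state is $\sin\vartheta_i\,y_i+\cos\vartheta_i\,z_i$, with $0<\vartheta_i<\pi/2$. A one-dimensional block is right or left, and occupied or empty.

Complete each one-dimensional block with an auxiliary uncoupled state, on the opposite side and with the opposite occupation. All blocks then have the same form, with $\vartheta_i\in\{0,\pi/2\}$ in the completed ones. The auxiliary states add the same constant to $\Phi(P)$, $\Phi(P+\mathcal A)$ and $\Phi(P-\mathcal B)$.

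Identifying $y_i$ with $z_i$, the space becomes $\mathcal K\oplus\mathcal K$. The occupied vectors are $(\sin\vartheta\,\xi,\cos\vartheta\,\xi)$, with $\xi\in\mathcal K$ and $\vartheta$ diagonal. Moreover, $\Phi(P)=\sum_i\vartheta_i$.

**Time derivative.** The ordered angles are Lipschitz in time, by their min–max characterization, since unit vectors move at angular speed at most $\|H\|$. Consider a time at which all of them are differentiable and $H$ is continuous.

Angles equal to $0$ or $\pi/2$ have zero derivative, because these are extreme values. For the others, the numbers $\sin^2\vartheta_i$ are eigenvalues of $\Psi^\dagger P\Psi$. The derivative of this matrix is $i\Psi^\dagger[H,P]\Psi$, with diagonal entries $\sin2\vartheta_i\,\operatorname{Im}\langle y_i|H|z_i\rangle$. First-order perturbation theory, summed over each eigenspace, gives

$$\frac{d\Phi(P)}{ds}=\operatorname{Im}\sum_i\langle y_i|PHP^\perp|z_i\rangle .\tag{A1}$$

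The completed blocks may be included in the sum, because one of their two vectors is uncoupled. In particular,

$$|d\Phi(P)/ds|\le\|PHP^\perp\|_1 .\tag{A2}$$

Since Eq. (A1) is linear in $H$, it suffices to treat one term $K=\mathcal BK\mathcal A$. Regard $\mathcal A$ and $\mathcal B$ as rank-$D$ projectors on $\mathcal K$, and let $\gamma_1,\dots,\gamma_D\in[0,\pi/2]$ be the principal angles between them. The contribution of $K$ is at most

$$|\operatorname{tr}(K\mathcal A\mathcal B)|\le J\|\mathcal A\mathcal B\|_1=J\sum_j\cos\gamma_j\le JD\cos\bar\gamma,\tag{A3}$$

where $\bar\gamma$ is the mean of the $\gamma_j$.

**Relation to $\Delta$.** For a rank-$D$ projector $\mathcal Q$ on $\mathcal K$, let $f(\mathcal Q)=\operatorname{tr}\arcsin\sqrt{S_{\mathcal Q}}$, where $S_{\mathcal Q}$ is the compression of $\sin^2\vartheta$ to the range of $\mathcal Q^\perp$. Then $\Phi(P-\mathcal B)=f(\mathcal B)$.

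The compression of $\cos^2\vartheta$ is $1-S_{\mathcal Q}$, so

$$\Phi(P^\perp-\mathcal A)=(\dim\mathcal K-D)\frac\pi2-f(\mathcal A).$$

Taking complements gives $\Phi(P+\mathcal A)=D\pi/2+f(\mathcal A)$. Therefore

$$\Delta=D\pi/2+f(\mathcal A)-f(\mathcal B).\tag{A4}$$

Within the right copy of $\mathcal K$, the subspace $\mathcal B$ is carried to $\mathcal A$ by rotations through the angles $\gamma_j$ in mutually orthogonal planes. The off-diagonal block of the generator has trace norm $\sum_j\gamma_j$. Apply Eq. (A2) to this rotation, with the projector $P-\mathcal B$ in place of $P$. It gives

$$|f(\mathcal A)-f(\mathcal B)|\le D\bar\gamma\le D\pi/2 .$$

By Eq. (A4), $\Delta\in[0,\pi D]$ and $\cos\bar\gamma\le\sin(\Delta/D)$. Inserting this in Eq. (A3) proves Lemma 1. ∎

## Appendix B: The lower bound

We work in $d$ dimensions. Take a sequence of protocols with $t\to\infty$, $\varepsilon\to0$ and $T/t$ bounded. Along a subsequence, $t^{-1}\int_0^Ta_\alpha\,ds$ converges to some $\theta_\alpha$, and $\sum_\alpha\theta_\alpha\le A\liminf T/t$. It suffices to prove, for one axis and every $p\in(0,1)$, that

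$$\mathcal J_1(p)\le\sum_{\alpha\parallel1}\theta_\alpha\,\mathcal C_\alpha(p).\tag{B1}$$

Below, $C$ denotes constants independent of $t$ and of the parameters $\eta,L,K$.

**Test states.** Fix $\eta>0$ and tile the lattice with cubes of side $L$. In each cube, consider the normalized plane waves with momenta $k\in(2\pi/L)\mathbb Z^d$. Give each the spinor of the band whose velocity along axis 1 is $v(k)=|\partial_1\omega(k)|$.

The function $v$ is Riemann integrable. For large $L$ we can therefore select at most $pL^d$ momenta, within a fixed compact subset of $\Omega$, such that

$$L^{-d}\sum_k v(k)\ge\mathcal J_1(p)-\eta .$$

For large $L$, each selected packet also has weight at least $1-\eta^2$ on Bloch states of velocity greater than $v(k)-\eta/2$.

Let $\psi_1,\dots,\psi_M$ be all the selected packets in a box of side $K$, a multiple of $L$ and of the spatial period. They are orthonormal, and $M\le pK^d$. Let $x_i$ be the first layer of the cube of $\psi_i$, and $v_i$ its velocity. Let $P_n$ project on the layers with first coordinate at least $n$, and set $n_i=\lfloor x_i+t(v_i-\eta)\rfloor$.

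Under $W$, the distribution of the displacement divided by $t$ converges to that of the group velocity. For states smooth and compactly supported in $\Omega$ this follows from $X=i\partial_k$, and it extends to all states by density. Hence, for large $t$,

$$\|P_{n_i}^\perp W\psi_i\|\le2\eta .\tag{B2}$$

Conjugating Eq. (1) by the exponential of a coordinate gives $\|e^{\mp X}Ue^{\pm X}\|\le e^{Ct}$, since on-site terms commute with $X$. This has two consequences.

First, we may switch off all couplings outside a concentric box of side $K'=K+2\lceil\sqrt K\rceil$. As $K\to\infty$ at fixed $t$, this changes each $U\psi_i$ by $o(1)$ and makes the problem finite-dimensional.

Second, $\|P_n^\perp U\psi_i\|\le e^{Ct-(x_i-n)}$. Since this norm increases with $n$,

$$\sum_{n\le n_i}\|P_n^\perp U\psi_i\|\le Ct\,\|P_{n_i}^\perp U\psi_i\|+C.\tag{B3}$$

**Required transport.** Define $\Phi$ with these $M$ states. Initially, a rank count gives

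$$\Phi_0(P_n)\le\frac\pi2\,\#\{i:n<x_i+L\}.$$

At the final time, we use $\sqrt z\ge z$, the convexity of arcsin, and $\arccos z\le\frac\pi2\sqrt{1-z}$ on $[0,1]$. They give

$$\Phi_T(P_n)\ge\sum_i\arcsin\|P_nU\psi_i\|^2\ge\frac\pi2\sum_{i:\,n\le n_i}\big(1-\|P_n^\perp U\psi_i\|\big).$$

Orthonormality and the Cauchy–Schwarz inequality give $\sum_i\|(U-W)\psi_i\|\le K^d\varepsilon$. Summing over $n$ and using Eqs. (B2) and (B3), we obtain

$$\sum_n\big[\Phi_T(P_n)-\Phi_0(P_n)\big]\ge\frac\pi2K^d\Big\{t\big[\mathcal J_1(p)-C\eta-C\varepsilon\big]-L-C\Big\}-o(K^d).\tag{B4}$$

**Available transport.** On-site terms and tones along other axes commute with $P_n$, so they do not contribute to Eq. (8).

Consider a tone of range $r>0$ along axis 1. Negative ranges are treated by exchanging $g$ and $e$. Let $G_n$ and $E_n$ project on the $g$ and $e$ states in layers $n,\dots,n+r-1$, adding empty uncoupled layers at the ends of the box. Both have rank $D=rK'^{\,d-1}$, and

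$$P_n-E_n=P_{n+r}+G_n,\qquad P_n-G_n=P_{n+r}+E_n .\tag{B5}$$

An interladder tone couples $\mathcal A=G_{n-r}$ to $\mathcal B=E_n$ across cut $n$, with norm at most $a_\alpha|m_r^{ge}|$. By Eq. (B5),

$$\Delta_n=\Phi(P_n+G_{n-r})-\Phi(P_{n+r}+G_n).$$

Each residue class of $n$ modulo $r$ telescopes, so $\sum_n\Delta_n=rM\pi/2$. At most $K'$ cuts are active, and the mean of $\Delta_n/D$ over them is at most $\pi p/2$. By concavity of the sine, this tone contributes to $\sum_n d\Phi(P_n)/ds$ at most

$$a_\alpha|m_r^{ge}|\,DK'\sin\frac{\pi p}2=\frac\pi2K'^{\,d}\,a_\alpha\,\mathcal C_\alpha(p).\tag{B6}$$

An intraladder tone gives two terms, with $(\mathcal A,\mathcal B)=(G_{n-r},G_n)$ and $(E_{n-r},E_n)$. By Eq. (B5), the sum $\Delta_n^g+\Delta_n^e$ telescopes to $rM\pi$. The means $\pi\nu$ and $\pi\nu'$ of $\Delta_n^g/D$ and $\Delta_n^e/D$ thus satisfy $\nu+\nu'\le p$. Concavity of the sine and monotonicity of $\mathcal C_\alpha$ again give the right side of Eq. (B6).

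Integrate over time and compare with Eq. (B4). Letting $K\to\infty$, then $t\to\infty$, then $\eta\to0$ proves Eq. (B1). ∎

## Appendix C: Protocols that attain the bound

### 1. Momentum-dependent gates

Fix an envelope period $\Lambda$ along each axis. A supercell contains $N=2\Lambda^d$ orbitals, and we write $q$ for its quasimomentum. Constants in this appendix may depend on $\Lambda$. Two operations take bounded time.

(a) *Any constant element of* $SU(N)$. Driving one site or one nearest-neighbor bond per supercell gives two-level rotations along the edges of a connected graph. These generate $SU(N)$ with a bounded number of factors.

(b) *The gate* $B_\mu(R)=e^{iq_\mu\sigma_z/2}Re^{-iq_\mu\sigma_z/2}$ on two orbitals, for any $R\in SU(2)$. It is obtained by driving a bond that crosses the supercell boundary. Conjugation by (a) moves it to any pair of orbitals.

With $Y=i\sigma_x$,

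$$e^{iq_\mu\sigma_z/2}Re^{iq_\mu\sigma_z/2}=B_\mu(RY)\,Y^{-1}.\tag{C1}$$

Taking $R=1$ gives the exact shift $e^{iq_\mu\sigma_z}$.

We use the theorem of quantum signal processing in the following form [14]. If $F(u)$ is a trigonometric polynomial of degree at most $m$ with $|F|\le1$, there are $R_0,\dots,R_{2m}\in SU(2)$ such that

$$R_0\,e^{iu\sigma_z/2}R_1\cdots e^{iu\sigma_z/2}R_{2m}$$

has upper-left entry $F(u)$.

Consequently, if $e^{-if(u)}$ is within $\xi$ of a trigonometric polynomial of degree $m\ge1$, we obtain $e^{-if(u)\sigma_z}$ with error $O(\sqrt\xi)$. By Eq. (C1), the time is $O(m)$ for $u=q_\mu$. It is $O(m|n|)$ for $u=2n\cdot q$ with $n$ a nonzero integer vector.

Divide the zone into cubic cells of side $\delta=2\pi/L$, with $L$ even, centered at $q_a=\delta a$. The *core* of a cell is the concentric cube of side $(1-\zeta)\delta$. We say that a gate is *realized* if its error on the cores decays faster than every power of $t$.

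**Lemma 2.** *Fix $L$ and $\zeta$.*

*(i) Any $SU(N)$-valued function that is constant on each core is realized in time $O(\sqrt t)$, uniformly in its values.*

*(ii) Suppose that on core $a$,*

$$g(q)=\sum_n\big[c_{a,n}\cos(Ln\cdot q)+c'_{a,n}\sin(Ln\cdot q)\big],$$

*where $|c_{a,n}|,|c'_{a,n}|\le b_n$ and $b_n$ decays faster than every power. For $|\tau|\le t$, the gate $e^{-i\tau g\sigma_z}$ is realized in time $C|\tau|L\sum_n|n|b_n+o(t)$, with $C$ independent of $L$.*

*(iii) Any fixed $SU(N)$-valued function that is smooth on each cell, and sufficiently close to a constant there, is realized in time $o(t)$.*

*Proof.* (i) Let $\chi(q_\mu)$ be smooth and periodic, equal to one on one slab of cores and zero on the other slabs. Truncate the Fourier series of $e^{-i\beta\chi}$, with $|\beta|\le\pi$, at degree $\lceil\sqrt t\rceil$. After conjugation by a constant rotation, this realizes any chosen element of $SU(2)$ on that slab and the identity on the others.

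The group commutator of two such gates is the identity outside the intersection of their supports. This is Barrington's device [15]. Every element of $SU(2)$ is a commutator, because $e^{2i\beta\sigma_z}=e^{i\beta\sigma_z}Ye^{-i\beta\sigma_z}Y^{-1}$. Induction over the axes therefore isolates a single core. A product over cores and over two-level factors completes the proof.

(ii) The term $n=0$ is covered by (i). For $n\ne0$, the vector $(c_{a,n})_a$ lies in a cube, so

$$c_{a,n}=b_n\sum_w\lambda_{w,n}\,w_a .$$

Here $w$ runs over the finitely many assignments of signs to cells, and $\lambda_{\cdot,n}$ is a probability vector.

For each $w$, apply the product over $n$ of $\exp[-i\tau b_n\lambda_{w,n}\cos(Ln\cdot q)\sigma_z]$. Using (i), conjugate this product by $Y$ on the cores where $w_a=-1$. Treat the sine terms in the same way.

By the Jacobi–Anger expansion, each factor is realized with degree $O(|\tau|b_n\lambda_{w,n}+\ln^2t)$. The terms with $|n|>t^{1/(2d+2)}$ are negligible and can be dropped. The total time is then $C|\tau|L\sum_n|n|b_n+O(\sqrt t\ln^2t)$.

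(iii) Remove the constants by (i). Near the identity, a smooth $SU(N)$-valued function is a finite product of factors $e^{-ig_j(q)\Sigma_j}$. Here the $g_j$ are smooth, and the $\Sigma_j$ are two-level Pauli matrices forming a basis of the Lie algebra. Multiply $g_j$ by a cutoff equal to one on the core, expand it in a Fourier series on the cell, and apply (ii) with $\tau=1$. ∎

### 2. Matching the velocities

Assign to each tone a static, uniform Hamiltonian $\bar H_\alpha$ at unit amplitude.

- For an intraladder tone, use the tone alone. Its bands are $2m_r^\ell\cos rk_\mu$.
- For an interladder tone, add an on-site coupling of equal strength. Its bands are $\pm2|m_r^{ge}|\cos(rk_\mu/2)$.

In both cases, integrating the largest velocities up to filling $p$ gives exactly $\mathcal C_\alpha(p)$.

Let $\theta_\alpha$ be optimal in Eq. (5) for each axis, and fix $\eta>0$. Take $\Lambda$ to be a multiple of every $2|r|$, and fold all bands into the reduced zone.

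At momentum $q$, let $V_\mu(q)$ be the vector of the $N$ target velocities along $\mu$, and $V_\alpha(q)$ the corresponding vector for $\bar H_\alpha$. The entries of each vector come in opposite pairs. For intraladder tones this follows from the shift $k_\mu\to k_\mu+\pi/r$.

Let $S_l$ denote the sum of the $l$ largest entries. We claim that for large $\Lambda$, at every $q$ whose unfolded momenta lie in $\Omega$,

$$S_l(V_\mu)\le(1+\eta)\sum_{\alpha\parallel\mu}\theta_\alpha S_l(V_\alpha),\qquad l\le N/2 .\tag{C2}$$

Put $p=l/\Lambda^d$ and use $S_l(V)=\min_{\lambda}[l\lambda+\sum_j(V_j-\lambda)_+]$. Convergence of Riemann sums shows that

$$S_l(V_\mu)/\Lambda^d-\mathcal J_\mu(p)\to0,\qquad S_l(V_\alpha)/\Lambda^d-\mathcal C_\alpha(p)\to0,$$

uniformly in $q$ and $l$. Unless $\partial_\mu\omega\equiv0$, in which case there is nothing to prove, this gives Eq. (C2) for $p$ above any fixed $p_0>0$.

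Choose $p_0$ so that $\mathcal C_\alpha(p_0)/p_0\ge\mathcal C'_\alpha(0)/(1+\eta/2)$ for all $\alpha$. For $p\le p_0$, the constraint in Eq. (5) at $p\to0$ gives

$$S_l(V_\mu)/l\le\sup|\partial_\mu\omega|\le\sum_{\alpha\parallel\mu}\theta_\alpha\mathcal C'_\alpha(0).$$

Since $S_l(V_\alpha)/l$ is nonincreasing in $l$, Eq. (C2) follows in this range too.

By the pairing of entries, Eq. (C2) is a full majorization relation. Rado's theorem [16] then expresses $V_\mu$ as a convex combination of permutations of $(1+\eta)\sum_{\alpha\parallel\mu}\theta_\alpha V_\alpha^\downarrow$, where the arrow denotes decreasing order.

Let $\mathbf w(q)$ and $\mathbf e_\alpha(q)$ be the diagonal matrices of folded energies of $H_\star$ and $\bar H_\alpha$. They are traceless, and $\mathbf e_\alpha$ depends only on the momentum along its own axis. At each such $q$ there are therefore probabilities $\lambda_{\alpha,\Pi}$ on permutations $\Pi$ such that

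$$\nabla\mathbf w=(1+\eta)\sum_\alpha\theta_\alpha\sum_\Pi\lambda_{\alpha,\Pi}\,\nabla(\Pi\mathbf e_\alpha).\tag{C3}$$

### 3. Assembling the protocol

Choose a compact set of admissible $q$ whose complement has measure fraction at most $\zeta$. Cover it by finitely many charts on which all the Hamiltonians are smoothly diagonalized. For small $\delta$, each cell that meets this set lies in one chart, with derivative bounds independent of $\delta$. We disregard the other cells.

In cell $a$, take the probabilities of Eq. (C3) at the center $q_a$, and define

$$\mathbf f_a(q)=(1+\eta)\sum_\alpha\theta_\alpha\sum_\Pi\lambda_{\alpha,\Pi}\,\Pi\mathbf e_\alpha(q).$$

Run each $\bar H_\alpha$ at amplitude $A$ for a time $(1+\eta)\theta_\alpha t/A$. Divide this time into slices so that, in each cell, every slice is assigned one permutation and $\Pi$ receives the fraction $\lambda_{\alpha,\Pi}$. The number of slices is independent of $t$.

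Conjugate each slice by the gate that diagonalizes $\bar H_\alpha$ and applies the assigned permutation, with phases chosen to give determinant one. By Lemma 2(iii), these gates cost $o(t)$. We have now realized $e^{-it\mathbf f_a(q)}$ on all the retained cores at once.

Write

$$\mathbf w-\mathbf f_a=\mathbf c_a+\mathbf g_a(q),$$

with $\mathbf c_a$ constant and $\mathbf g_a(q_a)=0$. Both terms are diagonal and traceless. Lemma 2(i) realizes $e^{-it\mathbf c_a}$.

By Eq. (C3), $\nabla\mathbf g_a(q_a)=0$. Hence $\mathbf g_a$ and all its derivatives with respect to $(q-q_a)/\delta$ are $O(\delta^2)$, uniformly in $a$. After multiplication by a fixed cutoff, its Fourier coefficients on the cell are bounded by $\delta^2\beta_n$, where $\beta_n$ decays rapidly and does not depend on $\delta$.

A traceless diagonal matrix is a sum of $N-1$ two-level terms. Lemma 2(ii) thus realizes $e^{-it\mathbf g_a}$ in time $O(\delta)\,t+o(t)$.

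Finally, conjugate the whole sequence by the matrix that diagonalizes $H_\star$, again using Lemma 2(iii). This realizes $e^{-itH_\star}$ on all the retained cores, in total time

$$T=\frac{(1+\eta)t}{A}\sum_\alpha\theta_\alpha+O(\delta)\,t+o(t).$$

The remaining momenta form a fraction $O(\zeta)$ of the zone, so $\limsup_{t\to\infty}\varepsilon^2=O(\zeta)$. For given $\eta$ and $\zeta$, choose $\delta$ so that the second term is at most $\eta t$. Letting $\eta$ and $\zeta$ tend to zero slowly with $t$ gives the upper bounds in Theorems 1 and 2.

For uniform modulations, take $\Lambda=1$. Operations (a) and (b) remain available. Along each axis, use the best interladder tone with many equally spaced phases $\phi$ relative to the on-site coupling. At unit amplitude, the speeds are $|r\,m_r^{ge}|\,|\sin[(rk_\mu+\phi)/2]|$. Their average over $\phi$ tends to $(2/\pi)|r\,m_r^{ge}|$, uniformly in $k$. Equation (C2) then holds with total weight $(\pi/2)\sup|\partial_\mu\omega|/|r\,m_r^{ge}|$, and the rest of the construction is unchanged. This proves Eq. (12) and the last statement of Theorem 2. ∎
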